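\documentclass[12pt]{amsart}
\usepackage{times,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\HC}{\mathbb{H}_{\mathbb{C}}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\SR}{\mathcal{SR}}
\newcommand{\db}{\bar\partial}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[The quaternionic multiplicative Cousin problem]
{An elementary solution of the quaternionic multiplicative Cousin problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Prezelj and Vlacci that
$H^1(\Omega,\SR^*)=0$ for every axially symmetric domain $\Omega\subset\bH$
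(Theorem \ref{main1}). A geometric series produces a solution of the Cousin
problem which may have zeroes, and a Weierstrass product removes them. The only
tools are the Cauchy transform and the scalar Weierstrass factors. We also
recover their theorems on jet interpolation (Theorem \ref{main2}) and on
principal divisors (Theorem \ref{divisor}).
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Slice--regular functions of a quaternionic variable, recalled in Section
\ref{prelim}, form a sheaf of noncommutative rings $\SR$ on the axially
symmetric open subsets of $\bH$. Its units are the nonvanishing functions, and
they form a sheaf of groups $\SR^*$. The obstruction to solving the
multiplicative Cousin problem lies in the first cohomology set of $\SR^*$, taken
over axially symmetric coverings (Definition \ref{cocycle}). The purpose of this
paper is to give an elementary proof of the following result of Prezelj and
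Vlacci (Theorem 1.1 in \cite{PV1}).

\begin{theorem}[Main Theorem 1]\label{main1}
For every axially symmetric domain $\Omega\subset\bH$,
\[H^1(\Omega,\SR^*)=0.\]
More precisely, if $\{g_{\lambda\mu}\}$ is a cocycle with values in $\SR^*$ on
any axially symmetric open covering $\{U_\lambda\}$ of $\Omega$, then there are
$h_\lambda\in\SR^*(U_\lambda)$ with $g_{\lambda\mu}=h_\lambda*h_\mu^{-*}$.
\end{theorem}

It follows at once that all divisors are principal (Theorem \ref{divisor}). The
second main result of \cite{PV1} concerns Taylor jets and spherical jets, and is
derived there from the first. We obtain it directly from its complex analogue.

\begin{theorem}[Main Theorem 2]\label{main2}
If finite jets are assigned along a discrete set $Z$ of points and spheres in an
axially symmetric domain $\Omega$, then some $f\in\SR(\Omega)$ has all of these
jets.
\end{theorem}

The only earlier proof of Theorem \ref{main1} that we know is the original one.
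It glues local solutions one at a time, using the quaternionic Cartan coverings
constructed in \cite{PV2}, a Runge theorem for $\SR^*$, and additive and
multiplicative splitting lemmas with estimates. None of these is needed here.
The reason is that the equations $h_\lambda=g_{\lambda\mu}*h_\mu$ are linear,
and that they can be solved on all of $\Omega$ by a single contraction if poles
of high order are allowed. A scalar factor clears the poles (Lemma
\ref{existence}), and explicit factors acting from the right remove the zeroes
(Lemma \ref{removal}). Domains which meet the real axis and domains which do not
are treated together.

The plan of finding a meromorphic section and then cancelling its divisor is the
classical one for bundles on open Riemann surfaces (see \cite{F}, \S\S 29--30),
although we use no theorem about such bundles. Trading high order for a small
norm is familiar from the proofs of finiteness theorems by the Schwarz lemma.
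Successive division by quaternionic Weierstrass factors is due, for entire
functions, to Gentili and Vignozzi \cite{GV}. On general axially symmetric
domains, Bisi and Winkelmann \cite{BW} use stem functions and infinite products
to prescribe values and zero sets.

Sections \ref{prelim} and \ref{sections} fix the notation, Section \ref{cousin}
contains the proof of Theorem \ref{main1}, and Section \ref{applications} deals
with divisors and jets. The companion results of \cite{PV1} on other sheaves are
neither used nor reproved.

\section{Preliminary results}\label{prelim}

Let $\bS=\{I\in\bH: I^2=-1\}$. We write $\HC=\bH+\iota\bH$, where $\iota$ is
central and $\iota^2=-1$, and identify $\C$ with $\R+\iota\R$. A bar always
denotes the conjugation $\overline{\alpha+\iota\beta}=\alpha-\iota\beta$,
$\alpha,\beta\in\bH$, which preserves the order of products. For
$w=w_0+w_1i+w_2j+w_3k$ with $w_l\in\C$, put
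\[
 w^c=2w_0-w,\qquad N(w)=ww^c=w^cw=\sum_{l=0}^3w_l^2,\qquad
 |w|=\sum_{l=0}^3|w_l|.
\]
Then $N(ww')=N(w)N(w')$, and $w$ is invertible if and only if $N(w)\ne0$. The
norm satisfies $|ww'|\le|w||w'|$ and $|\bar w|=|w|$. The supremum of $|F|$ on a
set $L$ is written $|F|_L$.

An open set $U\subset\bH$ is {\em axially symmetric} if it is a union of sets
$x+y\bS$ with $x,y\in\R$. The corresponding planar open set
\[U_\iota=\{x+\iota y: x+y\bS\subset U\}\]
is {\em symmetric}, that is, invariant under conjugation. If $U$ is connected,
then $U_\iota$ is connected or consists of two conjugate components. For
$F:U_\iota\to\HC$ we set
\[F^\#(z)=\overline{F(\bar z)}.\]
This involution preserves holomorphy, and $(FG)^\#=F^\#G^\#$.

\begin{definition}[Slice--regular function, \cite{GP}]
A {\em stem function} is a function $F:U_\iota\to\HC$ with $F=F^\#$. It induces
$f:U\to\bH$ by the rule
\[
 f(x+Jy)=\alpha+J\beta,\quad J\in\bS,\qquad\text{where }
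 F(x+\iota y)=\alpha+\iota\beta .
\]
The ring $\SR(U)$ consists of the functions induced by holomorphic stem
functions; its product $*$ corresponds to the pointwise product of stem
functions. The set of $f\in\SR(U)$ without zeroes is denoted by $\SR^*(U)$.
\end{definition}

The following standard computation is all the quaternionic algebra we need.

\begin{lemma}\label{algebra}
For $I\in\bS$ let $e_I=(1-\iota I)/2$. Then
\begin{equation}\label{idem}
 e_I+\bar e_I=1,\qquad |e_I|\le2,\qquad N(se_I+t\bar e_I)=st\quad(s,t\in\C).
\end{equation}
Moreover,
\begin{enumerate}
\item[(a)] if $N(w)=0$, then $we_I=0$ for some $I\in\bS$;
\item[(b)] $f\in\SR(U)$ belongs to $\SR^*(U)$ if and only if its stem function
$F$ is invertible at every point. In this case $F^{-1}$ induces the $*$-inverse
$f^{-*}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two assertions in (\ref{idem}) are clear, and the third follows from
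$se_I+t\bar e_I=\frac{s+t}2+\iota\frac{t-s}2I$. For $w=\alpha+\iota\beta$ we
have
\[N(w)=N(\alpha)-N(\beta)+2\iota\langle\alpha,\beta\rangle,\]
so $N(w)=0$ means that $\alpha,\beta\in\R^4$ are orthogonal and of equal
Euclidean length. This is equivalent to $\beta=\alpha I$ for some $I\in\bS$, and
also to $\beta=J\alpha$ for some $J\in\bS$. The first condition gives
$2we_I=\alpha(1+\iota I)(1-\iota I)=0$, which is (a). The second can be written
as $\alpha+J\beta=0$, which gives (b).
\end{proof}

We next state the two classical facts on which the proof of Theorem \ref{main1}
rests. Here $\db=\partial/\partial\bar z$ and $dA$ is the area measure. The
first fact applies to $\HC$-valued functions component by component.

\begin{proposition}[Cauchy transform, \cite{H}, Theorem 1.2.2]\label{cauchy}
If $u$ is continuous with compact support in $\C$, then
\[v(z)=\frac1\pi\int_\C\frac{u(\zeta)}{z-\zeta}\,dA(\zeta)\]
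is holomorphic outside the support of $u$. If $u$ is smooth, then $v$ is smooth
on $\C$ and $\db v=u$.
\end{proposition}

\begin{proposition}[Weierstrass factors, \cite{Re}, Chapter 4]\label{weier}
Let $D\subset\C$ be open and let $(a_n)$ be a finite or infinite sequence in
$D$, repetitions allowed, with only finitely many terms in each compact subset
of $D$. There are holomorphic functions $\varphi_n:D\to\C$ such that the only
zero of $\varphi_n$ is a simple zero at $a_n$, and
\[\sum_n|\varphi_n-1|_L<\infty\quad\text{for every compact }L\subset D.\]
In particular, $\prod_n\varphi_n$ is holomorphic and its zeroes, counted with
multiplicity, are the $a_n$.
\end{proposition}

For completeness we recall the formula. Translate so that no $a_n$ is $0$. If
$|a_n|\operatorname{dist}(a_n,\C\setminus D)\ge1$, let $u_n(z)=z/a_n$. Otherwise
let $u_n(z)=(a_n-b_n)/(z-b_n)$, where $b_n$ is a point of $\C\setminus D$
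nearest to $a_n$. Then $u_n\to0$ uniformly on compact subsets of $D$, and
\[\varphi_n=(1-u_n)\exp(u_n+u_n^2/2+\dots+u_n^n/n)\]
satisfies $|\varphi_n-1|\le|u_n|^{n+1}$ wherever $|u_n|\le1$ (\cite{Ru},
Lemma 15.8).

\section{Cocycles and their sections}\label{sections}

\begin{definition}[Cocycle]\label{cocycle}
Let $\{U_\lambda\}_{\lambda\in\Lambda}$ be a covering of an axially symmetric
domain $\Omega$ by axially symmetric open subsets. A {\em cocycle} with values
in $\SR^*$ is a family $g_{\lambda\mu}\in\SR^*(U_\lambda\cap U_\mu)$ with
$g_{\kappa\lambda}*g_{\lambda\mu}=g_{\kappa\mu}$ on
$U_\kappa\cap U_\lambda\cap U_\mu$. The equality $H^1(\Omega,\SR^*)=0$ means
that every cocycle, possibly after refining the covering, has the form
$h_\lambda*h_\mu^{-*}$ with $h_\lambda\in\SR^*(U_\lambda)$.
\end{definition}

The convention with the opposite order of factors reduces to this one by
exchanging the two indices.

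We now fix a cocycle. Put $D=\Omega_\iota$ and $D_\lambda=(U_\lambda)_\iota$,
and let $G_{\lambda\mu}$ be the stem function of $g_{\lambda\mu}$. By Lemma
\ref{algebra} (b) it is invertible at every point; in particular
$G_{\lambda\lambda}=1$.

\begin{definition}[Section]
A {\em section} is a family $S$ of functions $S_\lambda:D_\lambda\to\HC$ with
\[S_\lambda=G_{\lambda\mu}S_\mu\quad\text{on }D_\lambda\cap D_\mu .\]
It is continuous, smooth or holomorphic if all the $S_\lambda$ are. It is a
{\em stem section} if all the $S_\lambda$ are stem functions.
\end{definition}

Sections can be added, and multiplied from the right by functions $D\to\HC$.
Since the $G_{\lambda\mu}$ are holomorphic stem functions, the operations $\#$
and $\db$ act on (smooth) sections componentwise. A function $u:D_\mu\to\HC$
which vanishes outside a compact set $L\subset D_\mu$ defines a section
$[u]_\mu$, whose $\lambda$-th component is $G_{\lambda\mu}u$ on
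$D_\lambda\cap D_\mu$ and $0$ on $D_\lambda\setminus L$. For smooth $u$ we have
$\db[u]_\mu=[\db u]_\mu$. We use the same notation for functions and sections
with isolated singularities.

If $F$ is a holomorphic section, then $N(F_\lambda)=N(G_{\lambda\mu})N(F_\mu)$.
Hence the order of vanishing
\[\nu_F(z)=\operatorname{ord}_zN(F_\lambda)\in\{0,1,\dots,\infty\},
  \qquad z\in D_\lambda,\]
does not depend on $\lambda$. By the identity principle the set
$\{\nu_F=\infty\}$ is open and closed in $D$. When it is empty, the set
$\{\nu_F>0\}$ has no accumulation point in $D$.

\section{Solution of the multiplicative Cousin problem}\label{cousin}

Our goal is a holomorphic stem section $H$ with $\nu_H\equiv0$. We first find
one for which the order is merely finite.

\subsection{A solution with zeroes}

\begin{lemma}\label{existence}
There is a holomorphic stem section $F$ with $\nu_F<\infty$ on $D$.
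\end{lemma}

\begin{proof}
Cover $D$ by discs $B_m=\{|z-c_m|<r_m\}$, $m\ge1$, so that each closed disc
$L_m=\{|z-c_m|\le3r_m\}$ lies in some $D_{\lambda(m)}$ and the family $\{L_m\}$
is locally finite in $D$. (Exhaust $D$ by compact sets
$Q_n\subset\operatorname{int}Q_{n+1}$, with $Q_n=\varnothing$ for $n\le 0$, and
cover $Q_n\setminus\operatorname{int}Q_{n-1}$ by finitely many small discs whose
closed triples miss $Q_{n-2}$.) In subscripts we write $m$ for $\lambda(m)$.
Take a smooth partition of unity $\{\rho_m\}$ with
$\operatorname{supp}\rho_m\subset B_m$, and smooth real functions $\chi_m$
supported in $L_m$ and equal to $1$ near $\{|z-c_m|\le2r_m\}$. The continuous
sections $X$ with
\[\|X\|:=\sup_m|X_m|_{B_m}<\infty\]
form a Banach space $\mathcal B$.

{\bf The contraction.} For $X\in\mathcal B$ and positive integers $n_m$, to be
chosen below, define
\[
 T_mX(z)=\frac1\pi\int_{B_m}\Big(\frac{\zeta-c_m}{z-c_m}\Big)^{n_m}\,
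 \frac{\rho_m(\zeta)X_m(\zeta)}{z-\zeta}\,dA(\zeta),\qquad z\ne c_m .
\]
On $\{|z-c_m|>2r_m\}$ this function is holomorphic and bounded by
$2^{-n_m}r_m\|X\|$, because there $|\zeta-c_m|\le|z-c_m|/2$ and
$|z-\zeta|\ge r_m$. This region contains the support of $\db\chi_m$. Therefore
\[K_mX:=[(\db\chi_m)\,T_mX]_m\]
is a smooth section supported in $L_m$, and
\[
 \|K_mX\|\le2^{-n_m}M_m\|X\|,\qquad
 M_m=r_m\,|\db\chi_m|_{L_m}\max_l|G_{lm}|_{L_l\cap L_m},
\]
where $l$ runs over the finitely many indices with
$L_l\cap L_m\ne\varnothing$. The constant $M_m$ is finite and independent of the
exponents, so we can choose $n_m$ with $2^{-n_m}M_m\le2^{-m-1}$. Then
$K=\sum_mK_m$ is a linear operator on $\mathcal B$ of norm at most $1/2$. Since
the sum is locally finite, $KX$ is smooth for every $X\in\mathcal B$.

{\bf A section with poles.} Choose $z_0\in B_1\setminus\R$ so that neither $z_0$
nor $\bar z_0$ is one of the centres $c_m$. The section
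$Y=[(\db\chi_1)/(z-z_0)]_1$ is smooth and compactly supported, so it lies in
$\mathcal B$. The geometric series
\[X=Y-KY+K^2Y-\cdots\]
converges in $\mathcal B$ and $X=Y-KX$; in particular $X$ is smooth. By
Proposition \ref{cauchy}, $(z-c_m)^{n_m}T_mX$ is smooth on $\C$ and
$\db T_mX=\rho_mX_m$ for $z\ne c_m$. Put
\[S=\Big[\frac{\chi_1}{z-z_0}\Big]_1-\sum_m[\chi_m\,T_mX]_m .\]
The sum is locally finite and $[\chi_m\rho_mX_m]_m=\rho_mX$. Thus, away from the
points $z_0,c_1,c_2,\dots$,
\[\db S=Y-KX-\sum_m\rho_mX=Y-KX-X=0 .\]

{\bf Clearing the poles.} By Proposition \ref{weier} there is a holomorphic
$\psi:D\to\C$ with a simple zero at $z_0$, a zero of order at least $n_m$ at
each $c_m$, and no other zeroes. Then $R=\psi S$ extends smoothly, hence
holomorphically, to $D$, and $R_1(z_0)=\psi'(z_0)$. Consequently
\[F=\psi^\#R+\psi R^\#\]
is a holomorphic stem section, and
$F_1(z_0)=\overline{\psi(\bar z_0)}\,\psi'(z_0)$ is a nonzero complex number. So
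$\nu_F(z_0)=\nu_F(\bar z_0)=0$. Every component of $D$ contains $z_0$ or
$\bar z_0$, and therefore $\nu_F<\infty$ on $D$.
\end{proof}

\subsection{Removing the zeroes}

\begin{lemma}\label{removal}
If there is a holomorphic stem section $F$ with $\nu_F<\infty$ on $D$, then
there is a holomorphic stem section $H$ with $\nu_H\equiv0$.
\end{lemma}

\begin{proof}
Since $F=F^\#$, we have $\nu_F(\bar z)=\nu_F(z)$. At a real point $x$ the Taylor
coefficients of $F_\lambda$ lie in $\bH$, where $N$ is positive definite; if the
first nonzero one has index $d$, then $\nu_F(x)=2d$ is even. Writing $\delta_a$
for the indicator function of $\{a\}$, we therefore have
\[\nu_F=\sum_{n\ge1}(\delta_{a_n}+\delta_{\bar a_n})\]
for a finite or infinite sequence $(a_n)$ as in Proposition \ref{weier}. Let
$\varphi_n$ be the factors given by that proposition.

Starting from $F^0=F$, we construct holomorphic stem sections $F^n$ with
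\begin{equation}\label{orders}
 \nu_{F^n}=\sum_{l>n}(\delta_{a_l}+\delta_{\bar a_l}).
\end{equation}
Given $F^{n-1}$, choose $\mu$ with $a_n\in D_\mu$. As
$N(F^{n-1}_\mu(a_n))=0$, Lemma \ref{algebra} (a) gives $e_n=e_{I_n}$ with
$F^{n-1}_\mu(a_n)e_n=0$. Multiplying from the left by $G_{\lambda\mu}(a_n)$, we
get $F^{n-1}_\lambda(a_n)e_n=0$ whenever $a_n\in D_\lambda$. Hence
$F^{n-1}e_n/\varphi_n$ is a holomorphic section, and
\[
 F^n:=\frac{F^{n-1}e_n}{\varphi_n}+\Big(\frac{F^{n-1}e_n}{\varphi_n}\Big)^{\#}
 =F^{n-1}E_n,\qquad E_n:=\frac{e_n}{\varphi_n}+\frac{\bar e_n}{\varphi_n^\#},
\]
is a holomorphic stem section. By (\ref{idem}),
$N(E_n)=1/(\varphi_n\varphi_n^\#)$, which proves (\ref{orders}), whether or not
$a_n$ is real.

If the sequence is finite, let $H$ be the last $F^n$. Otherwise take a symmetric
compact set $L\subset D$ and put $\ve_n=|\varphi_n-1|_L=|\varphi_n^\#-1|_L$.
Then $\sum\ve_n<\infty$, and we fix $p$ such that $\ve_n\le1/2$ for $n>p$. For
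these $n$ we have $a_n,\bar a_n\notin L$, so $\nu_{F^p}=0$ on $L$. Moreover, by
(\ref{idem}),
\[
 |E_n-1|_L=\Big|e_n\Big(\frac1{\varphi_n}-1\Big)
 +\bar e_n\Big(\frac1{\varphi_n^\#}-1\Big)\Big|_L\le8\ve_n,\qquad n>p .
\]
As the norm is submultiplicative, the ordered products $E_{p+1}\cdots E_n$
converge uniformly on $L$. Their limit $E$ satisfies
$N(E)=\prod_{n>p}(\varphi_n\varphi_n^\#)^{-1}\ne0$ at every point of $L$. Since
$L$ was arbitrary, the components of $F^n=F^pE_{p+1}\cdots E_n$ converge locally
uniformly to those of a holomorphic stem section $H$. On $L$ we have $H=F^pE$,
and so $\nu_H\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Lemmas \ref{existence} and \ref{removal} give holomorphic stem functions
$H_\lambda$ on $D_\lambda$, invertible at every point, with
$G_{\lambda\mu}=H_\lambda H_\mu^{-1}$. By Lemma \ref{algebra} (b) they induce
$h_\lambda\in\SR^*(U_\lambda)$ with $g_{\lambda\mu}=h_\lambda*h_\mu^{-*}$.
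\end{proof}

\section{Divisors and jet interpolation}\label{applications}

A function is {\em semiregular} if it is induced by a meromorphic stem function.
A {\em divisor} on $\Omega$ is represented by an axially symmetric open covering
$\{U_\lambda\}$ and $*$-invertible semiregular functions $f_\lambda$ on
$U_\lambda$ such that $f_\lambda^{-*}*f_\mu\in\SR^*(U_\lambda\cap U_\mu)$. The
next result is deduced from Theorem \ref{main1} exactly as in \cite{PV1}.

\begin{theorem}[Principal divisors]\label{divisor}
For every divisor $\{(U_\lambda,f_\lambda)\}$ on an axially symmetric domain
$\Omega$ there is a semiregular function $f$ on $\Omega$ with
$f_\lambda^{-*}*f\in\SR^*(U_\lambda)$ for all $\lambda$.
\end{theorem}

\begin{proof}
The functions $f_\lambda^{-*}*f_\mu$ form a cocycle, so they equal
$h_\lambda*h_\mu^{-*}$ with $h_\lambda\in\SR^*(U_\lambda)$. The functions
$f_\lambda*h_\lambda$ then agree on overlaps and define $f$.
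\end{proof}

We turn to Theorem \ref{main2}, whose data are understood as in Sections 2 and 5
of \cite{PV1}. The set $Z$ lies in a union of distinct sets
$\Sigma_n=x_n+y_n\bS$, $y_n\ge0$, which form a locally finite family in
$\Omega$. Each $\Sigma_n$ carries one jet, either a Taylor jet or a spherical
jet at a point $q_n\in\Sigma_n$. With $\Delta_n(q)=(q-x_n)^2+y_n^2$, such a jet
is a polynomial
\[
 p_n(q)=\sum_{l=0}^{d_n}(q-q_n)^{*l}A_{n,l}\quad\text{or}\quad
 p_n(q)=\sum_{l=0}^{d_n}\Delta_n(q)^l\big(A_{n,2l}+(q-q_n)A_{n,2l+1}\big)
\]
with coefficients in $\bH$. For a sphere without a marked point one takes the
second form with $A_{n,2l+1}=0$. A function $f$ has this jet if $p_n$ is the
initial part of its Taylor, respectively spherical, expansion at $q_n$ (see
\cite{GSS}). Since $\Delta_n=(q-q_n)*(q-q_n^c)$ and the two factors commute, in
both cases it suffices that
\begin{equation}\label{congruence}
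 f-p_n\in\Delta_n^{d_n+1}*\SR(\Omega).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main2}]
The points $x_n\pm\iota y_n$ do not accumulate in $D=\Omega_\iota$. By the
classical interpolation theorem (\cite{Ru}, Theorem 15.13), finitely many Taylor
coefficients of a holomorphic function on $D$ can be prescribed at each point of
such a set. Let $P_n$ be the stem function of $p_n$. Applying the theorem to the
four components, we get a holomorphic $\Phi:D\to\HC$ such that, for every $n$,
$\Phi-P_n$ vanishes to order at least $2d_n+2$ at $x_n\pm\iota y_n$. Because
$P_n=P_n^\#$, the stem function $F=(\Phi+\Phi^\#)/2$ has the same property.
Hence
\[\frac{F(z)-P_n(z)}{\big((z-x_n)^2+y_n^2\big)^{d_n+1}}\]
is a holomorphic stem function on $D$. The function $f$ induced by $F$ therefore
satisfies (\ref{congruence}) for every $n$.
\end{proof}

\begin{remark}
Jets at several points of one sphere cannot be assigned independently in
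general, since $f(x+Jy)$ is affine in $J$. The proof, however, works for
arbitrary polynomials $p_n$ and integers $d_n$. It therefore also covers any
finite collection of jets on each $\Sigma_n$ which is realized by one
polynomial.
\end{remark}

\end{document}
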